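# Exact Travelling Wave Solutions of the Fractional KP-Burgers Equation and Coupled KdV Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The travelling waves reported for the space-time fractional KP-Burgers and coupled KdV equations were derived from a product rule that is false. We determine the travelling waves of these equations without that rule. Each non-degenerate left state carries at most one bounded wave, and an explicit series gives this wave on the whole line. For every order $0<\alpha<1$, the jump across a shock is exactly half of the Rankine–Hugoniot jump. Shocks of every amplitude exist for $\alpha<1/2$, and below an explicit amplitude for $\alpha\ge1/2$. As $\alpha\to1$ they converge locally to the classical shock, and we find how half of the jump is lost at exponentially large distances. For $\alpha$ near one, the KP-Burgers equation has a solitary wave, while the classical soliton of the coupled KdV equations does not persist among waves with proportional components.

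**Keywords:** KP-Burgers equation, coupled KdV equations, fractional derivative, exponential series, shock solution, solitary wave.

## 1.0 Introduction

The tanh method gives a shock of the KP-Burgers equation and a soliton of the coupled KdV equations in closed form. Ghosh, Sarkar and Das [1] applied the fractional sub-equation method [2] to the fractional versions of both equations. They reported solutions that tend to the classical waves as $\alpha\to1$. The method uses the Leibniz rule for Jumarie's derivative, which Tarasov [3], Liu [4] and Cresson and Szafrańska [5] have shown to be false. So [1] does not establish that fractional waves exist.

The closest rigorous work is that of Achleitner, Cuesta and Hittmeir [6, 7]. They construct the shocks of a KdV-Burgers equation in which only the diffusion is fractional. Kitamachi and Ishii [8] construct fronts for a time-fractional bistable equation. Both profile equations have an energy identity, and the shocks of [6] obey the Rankine–Hugoniot condition. Miškinis [9] treats a different non-local Burgers equation, which can be linearised. The equations of [1] contain the term $u\,\partial_x^\alpha u$, which is not the derivative of a flux, and these arguments do not apply to it. We know of no earlier existence theorem for their travelling waves.

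In this paper we prove such a theorem, together with uniqueness, an exact formula, the correct jump condition and the limit $\alpha\to1$. Section 2.0 describes the method. Section 3.0 determines the possible waves of the KP-Burgers equation, and Section 4.0 constructs its shocks. Section 5.0 treats the classical limit, Section 6.0 solitary waves, and Section 7.0 the coupled KdV equations. Each of Sections 3.0–7.0 ends with the theorem proved in it.

## 2.0 Fractional Derivative and Exponential Series Method

Throughout, $0<\alpha<1$ and $\varepsilon=1-\alpha$. The letters $C,c_0$ denote positive constants.

### (a) The fractional derivative

The basic function of [1, 2] is
$$\tanh_\alpha\xi=\frac{E_\alpha(\xi^\alpha)-E_\alpha(-\xi^\alpha)}{E_\alpha(\xi^\alpha)+E_\alpha(-\xi^\alpha)} .$$
It does not solve the Riccati equation $f^{(\alpha)}=1-f^2$ assumed there. It tends to 1 exponentially, so $1-f^2$ is integrable on $(0,\infty)$. Jumarie's definition, however, gives $\Gamma(1-\alpha)\int_0^Rf^{(\alpha)}=\int_0^R(R-\xi)^{-\alpha}f\,d\xi\to\infty$.

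A derivative with base point 0 does not commute with translations, so it does not permit a travelling wave reduction. As in [6, 8], we place the base point at $-\infty$:
$$Df(\xi)=\int_0^\infty\big(f(\xi)-f(\xi-s)\big)\nu(s)\,ds,\qquad \nu(s)=\frac{\alpha s^{-1-\alpha}}{\Gamma(1-\alpha)} .\tag{1}$$
This equals Jumarie's derivative when $f$ is constant on $(-\infty,0]$. The derivative of order $n\alpha$ is $D^n$, and $De^{z\xi}=z^\alpha e^{z\xi}$ for $\operatorname{Re}z\ge0$. The fractional integral is
$$If(\xi)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}f(\xi-s)\,ds .$$

Let $\mathcal B$ be the space of smooth real functions that are bounded together with all their derivatives. Then $D\mathcal B\subset\mathcal B$. We write $f_\pm=f(\pm\infty)$. If $f\in\mathcal B$ has a limit at one end, then $Df\to0$ at that end, by dominated convergence. We use three further facts.

**(F1)** *Let $f\in\mathcal B$. If $Df=0$, then $f$ is constant. If $f_-=0$ and $I|Df|<\infty$, then $f=IDf$.*

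The kernel of $(D+\delta)^{-1}$ is $e_\delta(s)=s^{\alpha-1}E_{\alpha,\alpha}(-\delta s^\alpha)$, $s>0$. It is positive and increases to the kernel $e_0$ of $I$ as $\delta\downarrow0$. Moreover $\delta e_\delta$ is the probability density $e_1$ stretched by the factor $\delta^{-1/\alpha}$. Both claims follow on letting $\delta\downarrow0$ in $f=e_\delta*Df+\delta e_\delta*f$.

**(F2)** *Let $h$ be continuous and non-increasing, and $H(u)=\int_0^uh$. If $f$ is smooth and $f,f'$ decay exponentially at $-\infty$, then $I\big(h(f)Df\big)\le H(f)$.*

Concavity of $H$ and (1) give $h(f)Df\le DH(f)$, and we apply $I$. This is a one-sided form of the inequality of Córdoba and Córdoba [10].

**(F3)** *If $f\in\mathcal B$ has both limits, then $R^{\alpha-1}\int_0^RDf\to(f_+-f_-)/\Gamma(2-\alpha)$ as $R\to\infty$.*

The left side equals $\int_0^\infty\nu(s)\int_0^1[f(Rx)-f(R(x-s))]\,dx\,ds$. The inner integral is bounded by $2\|f\|_\infty\min(s,1)$ and tends to $(f_+-f_-)\min(s,1)$.

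### (b) Green functions

For $\beta\ge0$ put
$$L=D^2+\beta D,\qquad \Phi(z)=z^{2\alpha}+\beta z^\alpha .$$
Choose $\theta\in(\pi/2,\pi)$ with $2\alpha\theta<\pi$. Then $\Phi$ is not real for $0<|\arg z|\le\theta$.

For real $b\neq0$, let $G_b$ have Fourier transform $1/(\Phi(i\omega)+b)$. For $s>0$, move the inversion contour to the rays $\arg z=\pm\theta$. On these rays $|\Phi+b|^{-1}\le C|z|^{-\alpha}$ and $|(\Phi+b)^{-1}-b^{-1}|\le C|z|^\alpha$. Hence
$$|G_b(s)|\le C\min(s^{\alpha-1},s^{-1-\alpha}),\qquad s>0 .\tag{2}$$
For $s<0$, close the contour to the right. If $b>0$, then $G_b(s)=0$. If $b<0$, then $G_b(s)=-e^{z_0s}/\Phi'(z_0)$, where $z_0>0$ solves $\Phi(z_0)=-b$. Thus $G_b\in L^1$, and convolution with $G_b$ inverts $L+b$ on $\mathcal B$.

The transforms of $G_b$ and $e_1$ are symbols of negative order at high frequency, so both convolutions raise Hölder regularity by a fixed amount. By iteration, bounded solutions of
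$$W=G_b*\big((b+1-U)W\big),\qquad U=e_1*(U+W)\tag{3}$$
belong to $\mathcal B$. The second equation holds whenever $U=IW$.

### (c) Exponential series method

Both problems will reduce to
$$LW=(1-U)W,\qquad W=DU,\qquad U(-\infty)=0 .\tag{4}$$
Following the real exponential method of Hereman et al. [11], we expand in powers of $e^{\lambda\xi}$, where $\Phi(\lambda)=1$:
$$U=\sum_{n\ge1}(-1)^{n-1}a_ne^{n\lambda\xi},\qquad \lambda=\Big(\frac{\sqrt{\beta^2+4}-\beta}{2}\Big)^{1/\alpha}.$$
An exponential series was also used for the fractional logistic equation in [12]. Comparison of like powers in (4) gives
$$a_1=1,\qquad a_n=\frac1{\Phi(n\lambda)-1}\sum_{j=1}^{n-1}\Big(\frac jn\Big)^\alpha a_ja_{n-j}.\tag{5}$$
For $n\ge2$ we have $\Phi(n\lambda)\ge2^\alpha$. Comparison with the Catalan numbers gives $0<a_n\le(4/(2^\alpha-1))^{n-1}$. So the series solves (4) on a left half-line.

To continue it, put $J(s)=G_{-1}(s)+e^{\lambda s}/\Phi'(\lambda)$. This kernel vanishes for $s<0$, and its Laplace transform for $z>\lambda$ is $1/(\Phi-1)=\sum_{n\ge1}\Phi^{-n}$. Since $1/\Phi$ is the transform of $e_0*e_\beta\ge0$, we have $J\ge0$. The series, with $e^{\lambda\xi}$ replaced by $B\lambda^{-\alpha}e^{\lambda\xi}$, solves the Volterra system
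$$W=Be^{\lambda\xi}-J*(UW),\qquad U=IW .\tag{6}$$

Picard iteration continues this solution uniquely to a maximal interval $(-\infty,\xi^*)$, and it is unbounded if $\xi^*<\infty$. The solution depends holomorphically on $B$, and $W(\xi+t;B)=W(\xi;Be^{\lambda t})$. It is therefore real analytic in $\xi$. Applying $L-1$ shows that it solves (4).

Let $U_{\alpha,\beta}$ denote the solution with $B=\lambda^\alpha$. Mittag-Leffler's summation theorem [13, Chapters IV and VIII] states that if $F(z)=\sum c_nz^n$ continues analytically along the segment $[0,z]$, then $F(z)=\lim_{\delta\downarrow0}\sum c_nz^n/\Gamma(1+\delta n)$. Hence, for every $\xi<\xi^*$,
$$U_{\alpha,\beta}(\xi)=\lim_{\delta\downarrow0}\sum_{n\ge1}\frac{(-1)^{n-1}a_n\,e^{n\lambda\xi}}{\Gamma(1+\delta n)} .\tag{7}$$

## 3.0 Travelling Waves of the Fractional KP-Burgers Equation

The equation is
$$\partial_x^\alpha\big(\partial_t^\alpha u+u\,\partial_x^\alpha u+p\,\partial_x^{3\alpha}u-q\,\partial_x^{2\alpha}u\big)+r\,\partial_y^{2\alpha}u=0 .\tag{8}$$
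This is equation (14) of [1], with the convection term as it appears in equation (15) there. We assume
$$p\ne0,\qquad \gamma:=-q/p\ge0 .$$
The reflection $(x,u)\mapsto(-x,-u)$ reverses the signs of $p$ and $r$. So for $pq>0$ our results apply to the equation with the right-sided derivative in $x$.

By a *wave* we mean a non-constant solution $u(\xi)\in\mathcal B$, where $\xi=x+my+ct$ and $m,c\ge0$, for which $u_-$ exists. If $u_+$ also exists, the wave is a *shock* when $u_+\ne u_-$ and a *solitary wave* when $u_+=u_-$.

A change of variable in (1) gives $\partial_x^\alpha=D$, $\partial_y^\alpha=m^\alpha D$ and $\partial_t^\alpha=c^\alpha D$. Put
$$\sigma=c^\alpha+rm^{2\alpha},\qquad w=(u+\sigma)/p .$$
Then (8) says that $D$ annihilates $D^3w+\gamma D^2w+wDw$. This expression is constant by (F1) and vanishes at $-\infty$, so
$$D^3w+\gamma D^2w+w\,Dw=0 .\tag{9}$$

**The left state.** Suppose that $w_->0$. With $\beta=\gamma$ we have $Dw=G_{w_-}*((w_--w)Dw)$, and the kernel is supported in $[0,\infty)$. Taking suprema over a far left half-line shows that $Dw=0$ there. Uniqueness for Volterra equations gives $Dw\equiv0$, which is excluded.

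Now let $w_-=-A<0$. The substitution
$$w(\xi)=A\big(U(A^{1/(2\alpha)}\xi)-1\big),\qquad \beta=\gamma/\sqrt A ,$$
turns (9) into (4). Thus $W=-G_{-1}*(UW)$. For $\xi\le-R$ this reads
$$W(\xi)=B_1e^{\lambda\xi}-\int_{-\infty}^{-R}G_{-1}(\xi-\eta)U(\eta)W(\eta)\,d\eta$$
with a constant $B_1$. For large $R$, the integral operator acting on $W$ is a contraction both in the supremum norm and in the norm $\sup e^{-3\lambda\xi/4}|W|$. Therefore $W=O(e^{3\lambda\xi/4})$ at $-\infty$.

By (F1), $U=IW$, and so $UW=O(e^{3\lambda\xi/2})$. We may now substitute $-G_{-1}=e^{\lambda s}/\Phi'(\lambda)-J$, which gives (6) with some real $B$.

Let $\Delta$ be the difference between $W$ and the series solution with the same $B$. By (6), the norm $\|\Delta\|=\sup_{\xi\le-R}e^{-3\lambda\xi/2}|\Delta|$ is finite and satisfies $\|\Delta\|\le o(1)\|\Delta\|$ as $R\to\infty$. So the two solutions coincide.

If $B=0$, then $U\equiv0$. If $B<0$, then $W<0$ near $-\infty$. As long as this persists, $UW>0$, and (6) gives $W\le Be^{\lambda\xi}$. Hence it persists for all $\xi$, and $W$ is unbounded. So $B>0$, and $U$ is a translate of $U_{\alpha,\beta}$.

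**The right state.** We prove a statement that also covers the coupled system. For $f,g\in\mathcal B$ such that $f_\pm$ and $g_+$ exist,
$$LDf+g\,Df=0\ \text{ and }\ g_+\ne0\quad\Longrightarrow\quad f_+=f_- .\tag{10}$$

Put $F=(g_+-g)Df$, so that $Df=G_{g_+}*F$, and let $N(R)=\int_0^R|Df|$. We estimate the contributions of $F(\eta)$ to $N(R)$ from three regions.

- The region $0\le\eta\le R$ contributes at most $\frac12N(R)+C$, because $g\to g_+$.
- The region $\eta>R$ contributes $O(1)$, because $G_{g_+}$ vanishes or decays exponentially on the negative axis.
- The region $\eta<0$ contributes $o(R^{1-\alpha})$. Indeed $F_-=0$, so by (2) its contribution to $|Df(\xi)|$ is at most $C\xi^{-\alpha}\int_0^\infty(1+t)^{-1-\alpha}|F(-\xi t)|\,dt=o(\xi^{-\alpha})$.

Hence $N(R)=o(R^{1-\alpha})$, and (F3) proves (10).

Taking $f=g=w$ shows that every shock has $w_+=0$, and hence $w_-\ne0$. We have proved the following.

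**Theorem 1.** *Let $0<\alpha<1$. Every wave of (8) with $u_-\ne-\sigma$, and in particular every shock, has the form*
$$u=-\sigma+pA\Big[U_{\alpha,\beta}\big(A^{1/(2\alpha)}(x+my+ct)+\xi_0\big)-1\Big],\qquad A>0,\quad\beta=-\frac{q}{p\sqrt A},\tag{11}$$
*where $U_{\alpha,\beta}$ is given on the whole line by (5) and (7). Every shock satisfies*
$$c^\alpha+rm^{2\alpha}=-u_+ .\tag{12}$$

For $\alpha=1$, equation (9) integrates to $w''+\gamma w'+w^2/2=A^2/2$. A classical shock therefore joins $-A$ to $A$, which is the Rankine–Hugoniot condition $\sigma=-(u_++u_-)/2$. A fractional shock joins $-A$ to $0$. Its jump is exactly half as large, however close $\alpha$ is to one.

## 4.0 Shock Solutions of the Fractional KP-Burgers Equation

Let $U=U_{\alpha,\beta}$ and assume
$$\beta\ge0,\qquad\beta>-2\cos\pi\alpha .$$
We show that $U$ is global and tends to 1. Fix $b>1$ with $\beta>-2\sqrt b\cos\pi\alpha$, and put
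$$K=bG_b,\qquad h(u)=1+\frac{1-u}b,\qquad H(u)=\int_0^uh .$$
Then $\int K=1$, $H(2)=2$, and $1-1/b\le h\le2$ on $[0,2]$. Equation (4) gives
$$W=K*\big(h(U)W\big),\qquad U=IW=K*I\big(h(U)W\big).\tag{13}$$

**Step 1: the kernel is positive.** For $0<\arg z\le\pi$ write $z^\alpha=te^{i\varphi}$. Then
$$\operatorname{Im}(\Phi+b)=t\sin\varphi\,(2t\cos\varphi+\beta).$$
If this vanishes, then $\beta\le-2t\cos\pi\alpha$. This forces $\cos\pi\alpha<0$ and $t>\sqrt b$, so that $\Phi+b=b-t^2<0$. Thus $\Phi+b$ omits $[0,\infty)$ in this region.

The square root $\Psi=\sqrt{\Phi+b}$, taken positive on the positive axis, is therefore analytic in the cut plane, with $\operatorname{Im}\Psi>0$ for $0<\arg z\le\pi$. By Cauchy's formula, $1/\Psi$ is the Laplace transform of
$$k(s)=\int_0^\infty e^{-\rho s}\psi(\rho)\,d\rho,\qquad\psi(\rho)=-\frac1\pi\operatorname{Im}\frac1{\Psi(\rho e^{i\pi})}>0 .$$
For small $\rho$ we have $\psi\ge c_0\operatorname{Im}\Phi(\rho e^{i\pi})$, and hence $\psi\ge c_0\varepsilon\rho^2$. So $k$ is decreasing and $k(s)\ge c_0\varepsilon(1+s)^{-3}$. Since $K(s)=b\,(k*k)(s)\ge s\,k(s)^2$, we obtain, together with (2),
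$$c_0\varepsilon^2s(1+s)^{-6}\le K(s)\le C\min(s^{\alpha-1},s^{-1-\alpha}),\qquad s>0 .\tag{14}$$
The factor $\varepsilon^2$ is recorded for use in Section 5.0.

**Step 2: global bounds.** Near $-\infty$ we have $W>0$ and $0<U<2$. Suppose that $\xi_1$ is the first point where $W=0$ or $U=2$. By (13), $W(\xi_1)>0$. By (13) and (F2), $U(\xi_1)\le K*H(U)(\xi_1)<2$. So no such point exists.

Also $W\le2K*W\le CU$ by (14). Hence $\xi^*=\infty$, and $U,W\in\mathcal B$ by (3).

**Step 3: where $W$ is small, $U$ is not far below 1.** We claim that for each $\delta\in(0,1)$ there is $\eta>0$ such that
$$\xi\ge0,\quad W(\xi)\le\eta\varepsilon^2\quad\Longrightarrow\quad U(\xi)>1-\delta .\tag{15}$$

Choose $T\ge1$ with $\Theta:=(1+\delta/(2b))\int_0^TK>1$. Let $\xi$ be a point where $N:=(W(\xi)/\varepsilon^2)^{-1/9}\ge T$, and let $\xi'\in[\xi-T,\xi]$. Split the integral $U(\xi')=IW(\xi')$ at $s=1/N$ and $s=N$.

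- The first part is at most $CN^{-\alpha}$, because $W$ is bounded.
- In the second part, $s^{\alpha-1}\le N$ and $K(s+\xi-\xi')\ge c_0\varepsilon^2N^{-7}$. By (13), this part is at most $CN^8W(\xi)/\varepsilon^2=C/N$.
- In the third part, $s^{\alpha-1}\le(1+T/N)(s+\xi-\xi')^{\alpha-1}$. So this part is at most $(1+T/N)U(\xi)$.

Therefore
$$U(\xi')\le U(\xi)+C_T\big(W(\xi)/\varepsilon^2\big)^{\alpha/9}.\tag{16}$$
Take $\eta$ so small that
$$\eta\le T^{-9},\qquad\eta<\min_{[-T,0]}W,\qquad C_T\sum_{j\ge0}(\eta\Theta^{-j})^{\alpha/9}\le\delta/2 .$$

Suppose that (15) fails at $\xi_0$. Let $\xi_{j+1}$ minimise $W$ on $[\xi_j-T,\xi_j]$. We show by induction that $W(\xi_j)\le\eta\varepsilon^2\Theta^{-j}$. If this holds up to $j$, then (16) gives $U\le1-\delta/2$ on $[\xi_j-T,\xi_j]$. Then (13) gives $W(\xi_j)\ge\Theta W(\xi_{j+1})$, which completes the induction.

Since $W$ is positive and continuous, $\xi_j\to-\infty$. The steps have length at most $T$, so some $\xi_j$ lies in $[-T,0]$. This contradicts the choice of $\eta$ and proves (15).

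**Step 4: the limit at $+\infty$.** Choose $\xi_n\to\infty$ along which $U$ tends to its lower limit. Fatou's lemma in (1) gives $\limsup W(\xi_n)\le0$. By (15), $\liminf_{\xi\to\infty}U\ge1$.

Given $\delta\in(0,1)$, choose $R$ with $U\ge1-\delta$ on $[R,\infty)$. Put $h_\delta(u)=h(\max\{u,1-\delta\})$ and $H_\delta=\int_0^uh_\delta$. Then
$$h(U)W\le h_\delta(U)W+2W\mathbf 1_{(-\infty,R]} .$$
The fractional integral of the last term is bounded and tends to zero at $+\infty$. So (13) and (F2) give $U\le K*H_\delta(U)+o(1)$.

Hence $M=\limsup_{\xi\to\infty}U$ satisfies $M\le H_\delta(M)$. Letting $\delta\to0$ gives $M\le M-(M-1)^2/(2b)$, so $M=1$.

**Theorem 2.** *Let $A>0$, and suppose that*
$$\alpha<\tfrac12\qquad\text{or}\qquad q^2>4p^2A\cos^2\pi\alpha .\tag{17}$$
*Then (11) is a real analytic shock of (8), with $u_-=-\sigma-pA$ and $u_+=-\sigma$. Its profile satisfies $0<U_{\alpha,\beta}<2$ and $DU_{\alpha,\beta}>0$. For the given $m$ and $c$, it is the only wave with this left state, up to translation.*

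At $\alpha=1$, condition (17) becomes $\beta>2$. Apart from its endpoint, this is the range of monotone classical shocks [14].

## 5.0 Limit of the Shock Solutions as the Order Tends to One

Fix $\beta>2$ and $b\in(1,\beta^2/4)$. The polynomial $\zeta^2+\beta\zeta+b$ has negative roots, so the rays $\arg z=\pm3\pi/4$ can be used for $G_b$ for all $\alpha\in[3/4,1]$. The constants in (14) are then independent of $\alpha$, and $K$ converges in $L^1$ to the positive kernel $K_1$ of the classical problem.

Step 2 also applies at $\alpha=1$. It gives an increasing solution $U_1$ of $U''+\beta U'=U-U^2/2$, which joins 0 to 2. Put $W_1=U_1'$. For $\beta=5/\sqrt6$ this is the tanh shock
$$U_1=2-\tfrac12\Big(1-\tanh\frac{\xi/\sqrt6-\log4}{2}\Big)^2 .$$

The coefficients (5) are continuous in $\alpha$ and have a common geometric bound. Together with continuous dependence for the Volterra system (13), this shows that on each left half-line $U\to U_1$ uniformly and $W\to W_1$ in $L^1\cap L^\infty$. In particular, $\eta$ in (15) can be chosen independent of $\alpha$ near 1.

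The convergence cannot be uniform on the line, since $U_+=1$ and $(U_1)_+=2$. To locate the transition, fix $\tau>0$ and $\delta\in(0,1/5)$, and put
$$\xi_\tau=e^{\tau/\varepsilon},\qquad\mu=2e^{-\tau}-\delta .$$
Let $\chi$ be a smooth function with values in $[0,1]$, equal to 0 on $(-\infty,R]$ and to 1 on $[R+1,\infty)$. Define
$$P=I\big((1-\chi)W\big),\qquad V=I(\chi W),\qquad E=2\chi\,K*\big((1-\chi)W\big),$$
so that $U=P+V$.

As $\alpha\to1$, $E$ converges in $L^1\cap L^\infty$ to a function bounded by $2\chi\,K_1*W_1$. Also $IE\le C(\|E\|_1+\|E\|_\infty)$. We can therefore fix $R$ so large that $\int_{-R}^RW_1>2-\delta$, and $IE\le\delta$ for all $\alpha$ near 1.

**Lower bound.** For $\xi\ge R$ we have $P(\xi)\ge(\xi+R)^{-\varepsilon}\,\Gamma(\alpha)^{-1}\int_{-R}^RW$. Hence, for $\alpha$ near 1,
$$P\ge\mu\quad\text{on }[R,\xi_\tau].\tag{18}$$
The same estimate with $\tau=1/2$ gives $U>1$ on $[R,e^{1/(2\varepsilon)}]$.

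Suppose that $\xi>R$ is the first point where $U=1-\delta$. Then $\xi>e^{1/(2\varepsilon)}$, and (1) gives $W(\xi)\le\int_{\xi-R}^\infty\nu=o(\varepsilon^2)$. This contradicts (15). Therefore
$$U\ge\max\{1-\delta,\ V+\mu\}\quad\text{on }[R,\xi_\tau].\tag{19}$$

**Upper bound.** Put $\tilde h(v)=h(\max\{1-\delta,v+\mu\})$ and $\tilde H=\int_0^v\tilde h$. By (13) and (19),
$$DV=\chi W\le K*\big(\tilde h(V)DV\big)+E\quad\text{on }(-\infty,\xi_\tau].$$
Then (F2) gives $V\le K*\tilde H(V)+\delta$ there.

Let $M$ be the maximum of $V$ on this half-line. Since $U<2$, (18) gives $M+\mu\le2$. So $\tilde H$ increases on $[0,M]$, and $M\le\tilde H(M)+\delta$. This means that
$$\int_0^M\big(\max\{1-\delta,v+\mu\}-1\big)\,dv\le b\delta .$$
With $v_0=\max\{1-\mu,0\}$, the integrand is at least $\max\{v-v_0,0\}-\delta$. As $M\le2$, we obtain $M\le v_0+\sqrt{2(b+2)\delta}$.

Finally, $\limsup_{\alpha\to1}P(\xi_\tau)\le e^{-\tau}\int W_1=2e^{-\tau}$. We combine these bounds with (19) and let $\delta\to0$.

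**Theorem 3.** *Let $\beta>2$. As $\alpha\uparrow1$, the profile $U_{\alpha,\beta}$ converges to the classical shock $U_1$ uniformly on every left half-line. For every $\tau>0$,*
$$\lim_{\alpha\uparrow1}U_{\alpha,\beta}\big(e^{\tau/(1-\alpha)}\big)=\max\{2e^{-\tau},\,1\}.$$

Thus the wave first rises almost to the Rankine–Hugoniot level. It then falls to half that level, which it reaches at distance $2^{1/(1-\alpha)}$ on a logarithmic scale.

## 6.0 Solitary Wave Solutions of the Fractional KP-Burgers Equation

For $(\alpha,\beta)=(1,0)$, problem (4) has the soliton
$$S=3\operatorname{sech}^2(\xi/2),\qquad S-S''=S^2/2,\qquad\hat S(\omega)=\frac{12\pi\omega}{\sinh\pi\omega}.$$
We perturb it by the Lyapunov–Schmidt form of Melnikov's method, taking $W$ as the unknown.

**Setting.** Let $X$ be the real space $L^2((1+\xi^2)d\xi)$, which is contained in $L^1$. For $\alpha\in[3/4,1]$, the operators $I=I_\alpha:X\to L^\infty$ are uniformly bounded.

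Let $\mathcal G_{\alpha,\beta}$ be the Fourier multiplier $1/(1-\Phi(i\omega))$, and write $\mathcal G=\mathcal G_{1,0}=(1-\partial^2)^{-1}$. Near $(\alpha,\beta)=(1,0)$ the symbol is a smooth function of the parameters with values in the algebra $H^1(\mathbb R)$, because $|\omega|^{\alpha-1}\log^j|\omega|$ is locally square integrable. So $\mathcal G_{\alpha,\beta}$ is a smooth family of operators on $X$, and its kernel varies continuously in $L^1$.

Define $\mathcal F_\alpha$ near $(S',0)$ in $X\times\mathbb R$ by
$$\mathcal F_\alpha(W,\beta)=\Big(W-\mathcal G_{\alpha,\beta}(W\,I_\alpha W),\ \int WS''\Big).$$
Then $\mathcal F_1(S',0)=0$, and the second derivatives of $\mathcal F_\alpha$ are bounded uniformly in $\alpha$.

**The linearisation.** The derivative of $\mathcal F_1$ at $(S',0)$ is
$$(Y,\beta)\mapsto\Big(\mathcal TY-\beta\,\mathcal GS'',\ \int YS''\Big),\qquad\mathcal TY=Y-\mathcal G\,(S\,I_1Y)' .$$
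Since $S$ decays exponentially and $\mathcal G$ is smoothing, $\mathcal T$ is a compact perturbation of the identity.

If $\mathcal TY=0$, then $v=I_1Y$ is a bounded solution of $v''=(1-S)v$, and hence a multiple of $S'$. So $S''$ spans the kernel of $\mathcal T$. The functional $\ell(f)=\int(S-S'')f$ satisfies $\ell(\mathcal Gf)=\int Sf$ and
$$\ell(\mathcal TY)=\tfrac12\int S^2Y+\int SS'\,I_1Y=0 .$$
So the range of $\mathcal T$ is $\ker\ell$. Since $\ell(-\mathcal GS'')=\int S'^2\ne0$, the derivative is invertible.

**Dependence on $\alpha$.** Let $\Lambda$ be the multiplier $\log(i\omega)=\log|\omega|+\frac{i\pi}2\operatorname{sgn}\omega$. Expanding the symbols gives
$$I_\alpha S'=S+\varepsilon\Lambda S+O(\varepsilon^2)\ \text{ in }L^\infty,\qquad D^2S'=S'''-2\varepsilon\Lambda S'''+O(\varepsilon^2)\ \text{ in }X.$$
The Cauchy–Schwarz inequality gives $|I_\alpha Y-I_1Y|(\xi)\le o(1)(1+|\xi|)\|Y\|_X$. Hence $\mathcal F_\alpha'(S',0)\to\mathcal F_1'(S',0)$ in operator norm. Moreover,
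$$\mathcal F_\alpha(S',0)=\big(\varepsilon\,\mathcal G(2\Lambda S'''-S'\Lambda S),\,0\big)+O(\varepsilon^2).$$

By the contraction principle, for $\alpha$ near 1 the map $\mathcal F_\alpha$ has exactly one zero $(W,\beta_*(\alpha))$ in a fixed ball about $(S',0)$. This zero lies within $O(\varepsilon)$ of the centre. Applying $\ell$ gives
$$\beta_*\int S'^2+\varepsilon\int S\,(2\Lambda S'''-S'\Lambda S)=o(\varepsilon).$$

Put $M_j=\frac1{2\pi}\int|\omega|^j\hat S^2\,d\omega$. Parseval's identity and $SS'=S'-S'''$ give
$$\int S'^2=M_2,\qquad\int S\Lambda S'''=\frac\pi2M_3,\qquad\int SS'\Lambda S=\frac\pi2(M_1+M_3).$$
Since $\int_0^\infty\omega^n\sinh^{-2}(\pi\omega)\,d\omega=4\,n!\,\zeta(n)/(2\pi)^{n+1}$, we find
$$\beta_*(\alpha)=\kappa\varepsilon+o(\varepsilon),\qquad\kappa=\frac\pi2\,\frac{M_1-M_3}{M_2}=\frac{45}{2\pi^4}\big(\pi^2\zeta(3)-5\zeta(5)\big)>0 .\tag{20}$$

The function $U=I_\alpha W$ tends to zero at both ends, because $W\in L^1\cap L^2$ and $1/2<\alpha<1$. Also $\|U-S\|_\infty=O(\varepsilon)$. Finally, $W=\mathcal G_{\alpha,\beta_*}(UW)$ is bounded, so by (3) $U$ belongs to $\mathcal B$ and solves (4).

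**No other value of $\beta$ is possible.** Let $U_n\in\mathcal B$ solve (4) with parameters $(\alpha_n,\beta_n)\to(1,0)$, and suppose that $U_n\to S$ uniformly. Then $W_n=\mathcal G_n(U_nW_n)$, where $\mathcal G_n=\mathcal G_{\alpha_n,\beta_n}$.

The kernels of $\mathcal G_n$ converge in $L^1$. So for each $\delta>0$, every sufficiently narrow mollifier $\phi$ satisfies $\|W_n-\phi*W_n\|_\infty\le\delta\|W_n\|_\infty$ for large $n$. Also $\phi*W_n=(D\phi)*U_n\to\phi*S'$ uniformly. Hence $W_n\to S'$ uniformly.

Now
$$W_n=\big(1-\mathcal G_n(U_n-S)\big)^{-1}\mathcal G_n(SW_n),$$
and the Neumann series converges both in $L^\infty$ and in $X$. So $W_n\to S'$ in $X$, and $U_n=IW_n$ by (F1). A translation tending to zero makes $\int W_nS''=0$. Uniqueness of the zero of $\mathcal F_{\alpha_n}$ then gives $\beta_n=\beta_*(\alpha_n)$ for large $n$.

**Theorem 4.** *For $\alpha<1$ close to 1 and $\beta=\beta_*(\alpha)$ as in (20), problem (4) has a solution with $U_\pm=0$ and $\|U-S\|_\infty=O(1-\alpha)$. No other small $\beta\ge0$ admits a solution uniformly close to $S$. In particular, if $pq<0$, then (11) is a solitary wave of (8) for*
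$$A=\frac{q^2}{p^2\beta_*(\alpha)^2}\sim\frac{q^2}{p^2\kappa^2(1-\alpha)^2}.$$

The classical equation has no solitary wave when $q\ne0$, as one sees by multiplying its profile equation by $U'$ and integrating. By Theorem 1, there is no shock with this value of $A$. So for $\alpha$ near 1, some restriction on the amplitude in Theorem 2 is necessary.

## 7.0 Solutions of the Fractional Coupled KdV Equations

The system of [1], with non-zero constants $a,d,p$, is
$$\partial_t^\alpha u+av\,\partial_x^\alpha u+p\,\partial_x^{3\alpha}u=0,\qquad\partial_t^\alpha v+du\,\partial_x^\alpha v+p\,\partial_x^{3\alpha}v=0 .\tag{21}$$
Put $\xi=x+ct$ with $c\ge0$, and let $f=(c^\alpha+du)/p$ and $g=(c^\alpha+av)/p$. Then
$$D^3f+g\,Df=0,\qquad D^3g+f\,Dg=0 .$$
Statement (10) applies to each equation.

All the solutions listed in [1] have proportional components, $du=av$. In that case $f=g$, and the system is (9) with $\gamma=0$. Theorems 1, 2 and 4 then apply with $\beta=0$. Since $\beta_*(\alpha)>0$ for $\alpha$ near 1, we obtain the following.

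**Theorem 5.** *Consider waves of (21) with profiles in $\mathcal B$.*

1. *Let $0<\alpha<1$, and suppose that $u_\pm$ and $v_\pm$ exist. If $u_+\ne u_-$, then $av_+=-c^\alpha$. If $v_+\ne v_-$, then $du_+=-c^\alpha$.*
2. *Let $\alpha<1/2$. For every $A>0$,*
$$du=av=-c^\alpha+pA\Big[U_{\alpha,0}\big(A^{1/(2\alpha)}(x+ct)+\xi_0\big)-1\Big]$$
*is a shock. These are all the waves with $du=av$ and $du_-\ne-c^\alpha$.*
3. *No sequence of waves with $du=av$ and orders $\alpha_n\uparrow1$ has profiles $f$ converging uniformly to a classical soliton $A\big(S(\sqrt A\,\xi)-1\big)$.*

## 8.0 Conclusions

Formulas (5), (7) and (11) replace the fractional solutions of [1] by exact solutions that are valid on the whole line and unique up to translation. The fractional shock obeys the jump condition (12) in place of the Rankine–Hugoniot condition. The limit to the classical shock asserted in [1] holds on left half-lines but not uniformly, and Theorem 3 describes the defect. The classical soliton is not a uniform limit of proportional fractional waves. It survives when a Burgers term of the size (20) is present.

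Three cases are not settled here. The first is whether $U_{\alpha,\beta}$ is bounded when (17) fails, apart from the solitary wave. The second is the degenerate left state $u_-=-\sigma$, which carries no shock. The third is the existence of non-proportional waves of (21).
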